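# Stability of discrete NLS multi-pulses at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-pulse theorems of Parker, Kevrekidis and Sandstede for the cubic discrete nonlinear Schrödinger equation rest on two unproved properties of the on-site soliton: transversality, and positivity of a Melnikov sum. We prove both for every coupling and frequency, together with uniqueness of the soliton. We then show that a well-separated multi-pulse is spectrally stable if and only if its signs alternate. The required separation does not depend on the number of pulses, and every interaction eigenvalue is found with a relative error bound, however unequal the distances are. No computer assistance is used.

## 1. Introduction

Consider
$$i\dot\psi_n+d(\psi_{n+1}-2\psi_n+\psi_{n-1})+|\psi_n|^2\psi_n=0,\qquad n\in\mathbb Z,\quad d>0,$$
and standing waves $e^{i\omega t}u$ with $\omega>0$ and $u\in\ell^2$. Scaling replaces $(d,\omega)$ by $(1,\omega/d)$, so we set $d=1$. Write
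$$a=2+\omega=r+r^{-1}\quad(r>1),\qquad \mu=r-r^{-1}=\sqrt{a^2-4},\qquad (Hu)_n=au_n-u_{n+1}-u_{n-1}.$$
Then $H^{-1}$ is convolution with $G_n=r^{-|n|}/\mu$.

The real and imaginary parts of a profile are decaying solutions of one linear recurrence, so their Wronskian vanishes. Hence every profile is, up to a constant phase, a real solution of
$$Hu=u^3.\tag{1}$$
The linearization at $u$ is
$$\mathcal L=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad L_+(u)=H-3u^2,\qquad L_-(u)=H-u^2.$$

Call a function on $\mathbb Z$, $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$ *bell-shaped* if it is nonnegative, even, and nonincreasing in the distance from $0$. An *on-site soliton* is a nonzero bell-shaped solution $q\in\ell^2$ of (1).

### Previous results

Parker, Kevrekidis and Sandstede [1, Theorems 4 and 5] construct multi-pulses from copies of $q$ at large distances $N_i$, and compute the eigenvalues of $\mathcal L$ near $0$. Their result has four limitations.

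- It uses transversality, that is, invertibility of $L_+(q)$. This is asserted without proof.
- It assumes $M:=\frac12\partial_\omega\|q\|^2>0$, for which numerical evidence is cited.
- Its error is additive, $O(r^{-\min N_i})$, while the eigenvalues have sizes $r^{-N_i/2}$. It resolves all of them only when $\max N_i<2\min N_i$.
- It treats only the spectrum near $0$.

For small coupling, Pelinovsky, Kevrekidis and Frantzeskakis [2] proved that exactly the alternating configurations are stable. Instability of in-phase pulses goes back to Kapitula, Kevrekidis and Malomed [3]. The later multi-pulse theories of Bengel and de Rijk [4] and of Ruan, Hughes and Bramburger [5] also start from hypotheses on the primary states.

For the single pulse, existence is due to Weinstein [6] and Herrmann [7]. Stefanov, Ross and Kevrekidis [8] prove a non-strict slope inequality for minimizers at fixed mass. They assume its strictness, and at fixed frequency they assume $\ker L_+=0$. Asymptotic results near the continuum limit are in [9, 10], and the related small-step splitting of separatrices is studied in [11]. I know of no earlier proof of uniqueness, transversality or $M>0$ for all $\omega$.

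### New results

**Theorem 1.** For every $\omega>0$ there is exactly one on-site soliton $q$. It depends smoothly on $\omega$ in $\ell^2$, and:

1. $L_+(q)$ is invertible and has exactly one negative eigenvalue;
2. $M=\frac12\partial_\omega\|q\|^2>0$.

Theorem 1 also gives uniqueness of the variational ground states (Corollary 10). The limit $q_\infty=\lim_{n\to\infty}r^nq_n$ exists and is positive (§2).

**Theorem 2.** For every $\omega>0$ there are $N_0,C,\delta>0$, depending only on $\omega$, with the following property. Take any $m\ge2$, signs $s_i=\pm1$, and integers $n_1<\dots<n_m$. Put
$$N_i=n_{i+1}-n_i,\qquad N=\min N_i,\qquad \epsilon=N^2r^{-N},\qquad U=\sum_i s_i\,q(\cdot-n_i),$$
and suppose $N\ge N_0$.

**(a)** Equation (1) has exactly one real solution $u\in\ell^2$ with $\|u-U\|_\infty\le\delta$. It satisfies $\|u-U\|_\infty\le Cr^{-N}$.

**(b)** The spectrum of $\mathcal L$ in $|\lambda|\ge\delta$ is purely imaginary. In $|\lambda|<\delta$ it consists of $0$, with algebraic multiplicity two, and $m-1$ pairs $\pm\lambda$ of nonzero eigenvalues, counted with multiplicity. Exactly $\#\{i:s_i=s_{i+1}\}$ pairs are real, and the others are imaginary. Thus $u$ is spectrally stable if and only if the signs alternate.

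**(c)** Let $\tau_1\le\dots\le\tau_m$ list $0$ and the squares $\lambda^2$ of these pairs. Let $\nu_1(t)\le\dots\le\nu_m(t)$ be the eigenvalues of the quadratic form
$$\mathsf A_t(\alpha)=\frac{\mu q_\infty^2}{M}\sum_{i=1}^{m-1}(s_is_{i+1}+t)\,r^{-N_i}(\alpha_i-\alpha_{i+1})^2$$
on $\mathbb R^m$. Then
$$\nu_j(-C\epsilon)\le\tau_j\le\nu_j(C\epsilon).$$
Every nonzero $\tau_j$ satisfies $|\log(\tau_j/\nu_j(0))|\le Cm\epsilon$. The factor $m$ can be dropped if the signs are constant or alternating.

These theorems remove all four limitations for the cubic equation. I do not treat the abstract vector-valued systems also considered in [1].

## 2. Identities for an on-site soliton

Let $q$ be any on-site soliton. Since $q=G*q^3$, it is positive, and
$$q_n-q_{n+1}=\sum_{j\ge0}(G_{n-j}-G_{n+j+1})(q_j^3-q_{j+1}^3)>0\qquad(n\ge0).$$
Define
$$y_n=q_n^2,\qquad b_n=q_nq_{n+1},\qquad \rho_n=q_{n+1}/q_n,\qquad \sigma_n=a-y_n,$$
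$$\eta_n=\rho_n^{-1}-\rho_n,\qquad e_n=a-\rho_n-\rho_n^{-1},\qquad D_n=ae_n-b_n,$$
and put $P=\sum y_n$, $S=\sum y_n^2$. For the soliton of the integrable Ablowitz–Ladik lattice, $e_n$ is proportional to $b_n$. The quantity $D_n$ measures the failure of that relation.

Under $n\mapsto-1-n$, the sequences $b,e,D$ are even and $\eta$ is odd. Equation (1) gives
$$\sigma_n=\rho_n+\rho_{n-1}^{-1},\qquad b_{n-1}+b_n=\sigma_ny_n,\tag{2}$$
$$b_{n-1}e_{n-1}-b_ne_n=(b_{n-1}-b_n)y_n,\qquad \eta_n-\eta_{n-1}=2y_n-e_n-e_{n-1}.\tag{3}$$

**Lemma 3.** For $n\ge0$,
$$b_ne_n=\sum_{j>n}(b_{j-1}-b_j)y_j,\qquad b_nD_n=\sum_{j>n}(b_{j-1}-b_j)y_j^2,\tag{4}$$
$$0<e_n\le\min\Big(y_{n+1},\frac{b_n}{\sigma_{n+1}}\Big),\qquad 0<D_n\le\min\Big(y_{n+1}e_n,\frac{4b_n^2}{3\sigma_{n+1}^2}\Big),\tag{5}$$
$$\eta_n-\eta_{n-1}\ge y_n.\tag{6}$$

*Proof.* Since $b_ne_n=ab_n-y_n-y_{n+1}\to0$, summing (3) gives the first formula in (4). The second follows from $b_n^2=\sum_{j>n}(b_{j-1}-b_j)\sigma_jy_j$.

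For (5), insert in (4) either $y_j\le y_{n+1}$ or $y_j\le(b_{j-1}+b_j)/\sigma_{n+1}$, and telescope. The last bound uses $(s-t)(s+t)^2\le\frac43(s^3-t^3)$ for $s\ge t$.

Finally, (2), (3) and (5) give
$$b_{n-1}(e_{n-1}+e_n-y_n)=y_n(\sigma_ne_n-b_n)\le0,$$
which with (3) proves (6). ∎

So $\rho_n$ decreases to $1/r$ and $\eta_n$ increases to $\mu$. As $\rho_n-1/r=O(y_{n+1})$ is summable, $r^nq_n$ increases to a finite limit. By $q=G*q^3$, this limit is
$$q_\infty=\mu^{-1}\sum_n r^nq_n^3.\tag{7}$$
From (2) at $n=0$, and by summing (6) and (3), we get
$$y_0=a-2\rho_0=\eta_0+e_0,\qquad \sum_{|j|\le n}y_j\le2\eta_n,\qquad \sum_{j\ge1}y_j\le\mu-\eta_0,\qquad \sum_{n\in\mathbb Z}e_n=P-\mu.\tag{8}$$
In particular $\mu<P\le2\mu$.

## 3. Uniqueness and transversality

In §§3–4, $L_+=L_+(q)$. Its essential spectrum is $[\omega,\omega+4]$, and $L_+q=-2q^3$.

**Lemma 4.** On even sequences, $L_+$ is invertible and has one negative eigenvalue. It is positive definite on even sequences orthogonal to $q^3$.

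*Proof.* Put $w_n=q_{n-1}-q_n$. Then $w_0=-w_1$, and for $n\ge1$ we have $w_n>0$ and
$$(L_+w)_n=V_nw_n,\qquad V_n=y_{n-1}+b_{n-1}-2y_n>0.$$
For even $f$, apply $2f_nf_{n+1}\le\frac{w_{n+1}}{w_n}f_n^2+\frac{w_n}{w_{n+1}}f_{n+1}^2$ for all $n\ge1$. This gives
$$\tfrac12\langle L_+f,f\rangle\ge(\rho_0-y_0)f_0^2-2f_0f_1-f_1^2+\sum_{n\ge1}V_nf_n^2.$$
If $y_0\le1+\rho_0$, the right side is positive definite on the hyperplane $f_0=-f_1$.

Otherwise $1+\rho_0<y_0\le2\eta_0$, so $\rho_0<2/3$. Then
$$V_1=y_0(1-\rho_0)(1+2\rho_0)>(1-\rho_0^2)(1+2\rho_0)>1,$$
and the right side is positive definite on the hyperplane $f_0=0$.

In both cases the form cannot be nonpositive on a two-dimensional even subspace. Since $\langle L_+q,q\rangle<0$ and $L_+q=-2q^3$, all the claims follow. ∎

**Lemma 5.** For each $\omega>0$ there is exactly one on-site soliton. It is smooth in $\omega$, and $\hat q(k)=\sum q_ne^{-ink}$ is bell-shaped on the circle.

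*Proof. Existence.* We use a normalized iteration in a cone, as in [7], with an added condition in Fourier space. On each of our three groups, convolution preserves bell shape. Indeed, by the layer-cake formula it suffices to check indicators of centred intervals. Hence $u\mapsto H^{-1}u^3$ preserves the closed convex cone
$$\{u\in\ell^2:\ u\text{ and }\hat u\text{ are bell-shaped}\}.$$

Let $\langle f,g\rangle_H=\langle Hf,g\rangle$. Set $u^{(0)}=\delta_0/\sqrt a$ and $c_ku^{(k+1)}=H^{-1}(u^{(k)})^3$, with $c_k>0$ chosen so that $\|u^{(k+1)}\|_H=1$. Then
$$\|u^{(k)}\|_4^4=c_k\langle u^{(k+1)},u^{(k)}\rangle_H\le c_k=\langle(u^{(k)})^3,u^{(k+1)}\rangle\le\|u^{(k)}\|_4^3\|u^{(k+1)}\|_4.$$
So $\|u^{(k)}\|_4^4$ increases to some $c\in(0,\infty)$, $c_k\to c$, and $\|u^{(k+1)}-u^{(k)}\|_H\to0$. Since $(u_n^{(k)})^2\le C/(2|n|+1)$, a subsequence converges weakly in $\ell^2$ and strongly in $\ell^4$. Its limit $u\ne0$ lies in the cone and solves $cHu=u^3$. Take $q=u/\sqrt c$.

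*Uniqueness.* By Lemma 4 and the implicit function theorem, each on-site soliton lies on a locally unique smooth branch of even solutions. Nearby members of the branch are again on-site solitons. Indeed, positivity and strict decrease persist on a large finite interval. Beyond it $q_n^2<\omega$, so the maximum principle makes the tail nonnegative, hence convex, hence nonincreasing.

By (8), $\omega<y_0<a$ and $\eta_0>\omega/2$. Also $q_n\le q_0\rho_0^{|n|}$. So the on-site solitons with $\omega$ in a compact subinterval of $(0,\infty)$ form a compact subset of $\ell^2$. Their number is therefore finite and independent of $\omega$.

The same bounds show that $w=q/\sqrt a\to\delta_0$ in $\ell^2$ as $\omega\to\infty$, uniformly over all on-site solitons. This sequence solves $w_n-w_n^3=a^{-1}(w_{n+1}+w_{n-1})$. The implicit function theorem at $(w,a^{-1})=(\delta_0,0)$ shows that the number is one. ∎

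Near the continuum limit the lowest odd eigenvalue of $L_+$ is exponentially small [10], so we need an exact argument for its sign. Positivity in Fourier space was used by Albert [12] for continuous equations. On the lattice there is no translation mode, but the aliasing error of the would-be mode has a definite sign.

**Lemma 6.** $L_+$ is positive definite on odd sequences.

*Proof.* The function $K=\widehat{q^2}$ is bell-shaped. On odd functions, the Fourier transform of $L_+$ acts by
$$(\hat L_+p)(k)=(a-2\cos k)p(k)-\int_0^\pi W(k,l)p(l)\,dl,\qquad 0<k<\pi,$$
where $W(k,l)=\frac3{2\pi}[K(k-l)-K(k+l)]$. This kernel is symmetric. It is nonnegative because $\cos(k-l)\ge\cos(k+l)$.

Since $\hat q$ is analytic and bell-shaped, it is positive on $(-\pi,\pi)$. On the real line put $\varphi=\hat q\,1_{[-\pi,\pi]}$ and $\Gamma=(2\pi)^{-2}\varphi*\varphi*\varphi$. Then $\Gamma$ is continuous, bell-shaped, supported in $[-3\pi,3\pi]$, and positive in the interior. Also $k\Gamma=3(2\pi)^{-2}\varphi*\varphi*(k\varphi)$.

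Let $h(k)=k\hat q(k)$ on $(-\pi,\pi)$. Periodizing, and using (1) in the first formula, we get for $0<k<\pi$
$$(a-2\cos k)h(k)=k\sum_j\Gamma(k+2\pi j),\qquad \int_0^\pi W(k,l)h(l)\,dl=\sum_j(k+2\pi j)\Gamma(k+2\pi j).$$
Therefore
$$\hat L_+h(k)=2\pi\,[\Gamma(2\pi-k)-\Gamma(2\pi+k)]\ge0,$$
with strict inequality near $k=\pi$. For real $p$, the inequality $2p(k)p(l)\le\frac{h(l)}{h(k)}p(k)^2+\frac{h(k)}{h(l)}p(l)^2$ now gives
$$\int_0^\pi p\,\hat L_+p\ \ge\ \int_0^\pi\frac{\hat L_+h}{h}\,p^2\ \ge\ 0.$$
An odd element of $\ker L_+$ decays exponentially, so its transform is analytic. By the last display the transform vanishes near $\pi$, hence everywhere. ∎

This proves Theorem 1 except for $M>0$.

## 4. The Melnikov sum is positive

A prime denotes $\partial_\omega$. Put
$$v=q'=-L_+^{-1}q,\qquad \phi_n=v_n/q_n,\qquad z_n=y_n'=2y_n\phi_n,\qquad g_n=\phi_n-\phi_{n+1},\qquad J_n=b_ng_n.$$
Then $\rho_n'=-\rho_ng_n$, and differentiating (2) gives
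$$J_n-J_{n-1}=y_n(z_n-1),\qquad J_{-1}=-J_0.\tag{9}$$
Since $J_n\to0$, we have $J_n=\sum_{j>n}y_j(1-z_j)=O(b_n)$. So $g$ is bounded and
$$|v_n|\le C(1+|n|)q_n,\tag{10}$$
locally uniformly in $\omega$. This justifies all termwise differentiations below.

We have $S'=-2\langle L_+q,v\rangle=2P$. By (2) and (8), $4\sum_{n\ge0}D_n=aP+S-2a\mu$. Differentiating gives the basic identity
$$aP'=F+4\sum_{n\ge0}D_n',\qquad F:=4\mu+\frac8\mu-3P.\tag{11}$$
We will show that the sum cannot cancel $F$.

### 4.1 Monotonicity

**Lemma 7.** $g_n\ge0$ for $n\ge0$.

*Proof.* By Lemma 4, $v-\frac P{2S}q$ is the unique minimizer of $\frac12\langle L_+f,f\rangle+\langle q,f\rangle$ among even $f\perp q^3$. For such $f=q\chi$, this functional equals
$$\sum_{n\ge0}b_n(\chi_n-\chi_{n+1})^2-\frac1{2S}\sum_{i,j}y_i^2y_j^2(\chi_i-\chi_j)^2-\frac1{2S}\sum_{i,j}y_iy_j(y_i-y_j)(\chi_i-\chi_j).$$
Let $\tilde\chi$ be even, with $\tilde\chi_n-\tilde\chi_{n+1}=|\chi_n-\chi_{n+1}|$ for $n\ge0$ and $\sum y_n^2\tilde\chi_n=0$. Since $q_j\le\rho_0^{\,j-n-1}\sqrt{b_n}$ for $j>n\ge0$, Young's inequality gives $q\tilde\chi\in\ell^2$.

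Replacing $\chi$ by $\tilde\chi$ preserves the first sum and does not decrease either double sum. So the minimizer has $\chi=\tilde\chi$. ∎

Put $A=z_0-1$. By (9), $A=2\rho_0g_0\ge0$. Lemma 7 gives $z_j\le z_0$ for all $j$. Hence (8) and (9) give
$$0\le J_n\le A\eta_n\qquad(n\ge0).\tag{12}$$

### 4.2 Bounds on the profile

Write $\rho=\rho_0$, $\eta=\eta_0$, $e=e_0$, $x=\rho^2$ and $p=e\rho$. For $n\ge1$ set
$$f_n=y_n^2+y_{n+1}^2-6D_n,\qquad \kappa_n=D_{n-1}/y_n.$$

**Lemma 8.**

1. $e\le\eta$, $e<\frac5{12}$, $p\le\min\{1-x,\frac13,\frac{1+3x}8\}$, and $y_1\le\frac7{12}$.
2. $f_n\ge b_n^2(\eta_n^2-\frac14)$ for $n\ge1$.
3. The sequence $\kappa_n$ is nonincreasing, $\kappa_1\le e$, and $\kappa_2\le\frac5{24}$.
4. $F\ge8/\mu-2\mu$ and $F>\frac52$.

*Proof.* (1) By (8), $\eta+e=y_0\le2\eta$. So $e\le\eta$, that is, $p\le1-x$. Also
$$b_0=1-x+p,\qquad y_1=\rho b_0,\qquad \sigma_1=\rho^{-1}+\rho^3+e(1-x).$$
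The inequality $e\sigma_1\le b_0$ from (5) therefore reads
$$e^2+e(\eta+\eta^{-1})\le1.$$
Hence $e\le\sqrt2-1<\frac5{12}$, and $p\le\frac{x(1-x)}{1-x(1-x)}\le\frac13$. Next, $p\le\frac{\sqrt3}4\sqrt x\le\frac{1+3x}8$. Finally,
$$y_1\le\sqrt x\,(9-5x)/8\le\tfrac34\sqrt{3/5}<\tfrac7{12}.$$

(2) Let $n\ge1$ and $t=\rho_n$. By (2), $y_n\le e_n+t^{-1}-1$. So $\rho_{n+1}=t+e_n-t^2y_n\ge t^2$, and
$$\sigma_{n+1}\ge t^{-1}+t^2\ge3\cdot2^{-2/3}.\tag{13}$$
Thus $\sigma_{n+1}^2\ge32/9$, and (5) gives $6D_n\le\frac94b_n^2$. Now use $y_n^2+y_{n+1}^2=b_n^2(2+\eta_n^2)$.

(3) Since $t^{-1}+t^2\ge1+t+(1-t)^2$, (13) gives
$$3\sigma_{n+1}^2\ge3(1+t)^2+(1-t)^2=4(1+t+t^2).$$
So $D_n\le t^2y_n^2/(1+t+t^2)$ by (5). Put $\theta=b_n/b_{n-1}\le t$. By (4),
$$D_{n-1}=(1-\theta)y_n^2+\theta D_n\ge(1-t)y_n^2+tD_n\ge D_n/t^2.$$
This says $\kappa_n\ge\kappa_{n+1}$. Also $\kappa_n\le e_{n-1}$ by (5).

Now take $t=\rho_1$. By (5) and (13), $\kappa_2\le y_1t^2/(1+t^3)$. If $t\le\frac23$, this is at most $\frac7{12}\cdot\frac{12}{35}=\frac15$. If $t\ge\frac23$, use $\eta_1\ge\eta+y_1\ge\frac32y_1$ to get
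$$\kappa_2\le\frac23\cdot\frac{t(1-t)}{1-t(1-t)}\le\frac4{21}.$$
Both bounds are below $\frac5{24}$.

(4) By (8), $P\le2\mu-(\eta-e)$, so
$$F\ge8/\mu-2\mu+3(\eta-e).$$
This proves the first claim, and the second when $\mu\le\frac{16}{11}$. For larger $\mu$ it suffices to show $3\eta>2\mu-8/\mu+\frac{15}4$.

From $\eta^2=(a-e)^2-4$, $e<\frac5{12}$ and $a\le(a^2+9)/6$, we get $9\eta^2\ge\frac{31}4\mu^2-\frac{235}{16}$. Therefore
$$16\Big[9\eta^2-\big(2\mu-\tfrac8\mu+\tfrac{15}4\big)^2\Big]\ge60(\mu-2)^2+37-\big(\tfrac{32}\mu-15\big)^2.$$
The right side is positive in each of three ranges.

- On $[\frac{16}{11},\frac{32}{21}]$, the last square is at most $49$ and $60(\mu-2)^2>13$.
- On $[\frac{32}{21},\frac{32}9]$, the last square is at most $36$.
- For $\mu\ge\frac{32}9$, we have $0<15-\frac{32}\mu\le\frac92(\mu-2)$. ∎

### 4.3 The derivative of $D_n$

Set $\iota=1$ if $\eta_1<\frac12$, and $\iota=0$ otherwise.

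**Lemma 9.** For $n\ge0$, $\;D_n'\ge2\kappa_{n+1}z_{n+1}-\iota Ay_{n+1}/8$.

*Proof.* Let $B_n=b_nD_n$. Differentiating $B_{n-1}-B_n=(b_{n-1}-b_n)y_n^2$ gives
$$B_{n-1}'-B_n'=6\phi_n(B_{n-1}-B_n)+y_n^2(J_{n-1}+J_n).$$
It follows that
$$B_n'=6B_n\phi_{n+1}+J_ny_{n+1}^2+\sum_{l>n}J_lf_l,$$
since both sides have the same increments and tend to $0$. As $b_n'=b_n(2\phi_{n+1}+g_n)$, we obtain
$$D_n'=2\kappa_{n+1}z_{n+1}+g_n(y_{n+1}^2-D_n)+b_n^{-1}\sum_{l>n}J_lf_l.$$
The middle term is nonnegative by (5) and Lemma 7.

If $\iota=0$, then $f_l\ge0$ for all $l\ge1$, by Lemma 8(2) and (6). If $\iota=1$, then (12) gives
$$J_lf_l\ge-\tfrac A4\eta_lb_l^2=-\tfrac A4b_l(y_l-y_{l+1})\ge-\tfrac A8(y_l^2-y_{l+1}^2).$$
Sum over $l>n$ and use $y_{n+1}\le b_n$. ∎

### 4.4 Proof that $P'>0$

Since $P>\mu\to\infty$ and $P'$ is continuous, it suffices to show that $P'$ never vanishes. Suppose $P'=\sum z_n=0$ at some $\omega$.

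By Lemma 7, as $|n|$ increases, $z_n$ can change sign only once, from positive to negative. So $Z_n=\sum_{|j|\le n}z_j\ge0$ for every $n\ge0$. Since $\kappa$ is nonincreasing, summation by parts gives $2\sum_{j\ge2}\kappa_jz_j\ge-\kappa_2Z_1$, where $Z_1=1+A+2z_1\ge0$. By (11), Lemma 9 and (8),
$$F\le-8\kappa_1z_1+4\kappa_2Z_1+\iota A\mu/2.$$

Put $\beta=\max(-z_1,0)$. If $z_1\ge0$, the first two terms total at most $4\kappa_2(1+A)$. If $z_1<0$, they total at most $\frac{10}3\beta+\frac56Z_1$. In both cases
$$F\le\tfrac56(1+A+2\beta)+\iota A\mu/2.\tag{14}$$

It remains to bound $A$ and $\beta$. Put
$$k=1-2x+p,\qquad R=x^{-1}+2x-1+p(x^{-1}-2).$$
Differentiate $y_1=xy_0$ and $D_0=ae-\rho y_0$, using $\rho'=-A/2$ and $y_0'=1+A$. This gives
$$z_1=x-Ak,\qquad 2\rho D_0'=2+4p-RA.$$
Lemma 9 at $n=0$, with $\kappa_1\le e$, therefore gives
$$RA\le2+4p(1+\beta)+\iota Ay_1/4.\tag{15}$$

We also have
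$$R\ge1+2p.\tag{16}$$
Indeed, $x(R-1-2p)=1-2x+2x^2+p(1-4x)$, which is positive for $x\le\frac14$. For $\frac14\le x\le\frac23$ it is at least $\frac23(1-x)(2-3x)$, because $p\le\frac13$. For $x\ge\frac23$ it is at least $(2x-1)(3x-2)$, because $p\le1-x$.

**Case $\iota=0$, $\beta=0$.** By (15) and (16), $A\le2$. Then (14) gives $F\le\frac52$, contradicting Lemma 8(4).

**Case $\iota=0$, $\beta>0$.** Here $\beta=Ak-x$ and $k>0$. So (15) becomes
$$A(R-4pk)\le2\big(1+2p(1-x)\big).\tag{17}$$
Consider
$$\begin{aligned}\Phi&=(1+x)(R-4pk)-\big(1+2p(1-x)\big)(1+2k)\\&=x^{-1}-3+5x+2x^2+p(x^{-1}-13+16x)-8p^2.\end{aligned}$$
This is concave in $p$. At $p=0$ it is at least $2\sqrt5-3>0$. At $p=(1+3x)/8$,
$$8\Phi=\frac9x+55x+55\Big(x-\frac25\Big)^2-\frac{219}5\ge2\sqrt{495}-\frac{219}5>0.$$
So $\Phi>0$ by Lemma 8(1). With (17), this gives $A(1+2k)<2(1+x)$, that is, $A+2\beta<2$. Again (14) contradicts Lemma 8(4).

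**Case $\iota=1$.** By (6), $\eta+x(\eta+e)=\eta+y_1<\frac12$. Recall that $\eta^2=x+x^{-1}-2$ and $e\le\eta$. We obtain in turn
$$x>\tfrac12,\qquad \eta<\tfrac13,\qquad e<\tfrac14,\qquad x>\tfrac23.$$
Hence $a=\sqrt{4+\eta^2}+e<2.28$ and $\mu<1.1$. So $F\ge8/\mu-2\mu>5$.

On the other hand, $k\le2-3x<0$, so $\beta=0$. As $y_1<\frac12$, (15) and (16) give $A\le\frac{16}7$. Then (14) gives $F\le\frac56\cdot\frac{23}7+\frac87\cdot1.1<5$, a contradiction.

This completes the proof of Theorem 1. ∎

### 4.5 Ground states

**Corollary 10.** Consider minimizing $\langle Hu,u\rangle$ at fixed $\|u\|_4>0$, or minimizing $\sum|u_{n+1}-u_n|^2-\frac12\|u\|_4^4$ at fixed $\|u\|>0$. In each problem the minimizer is unique up to phase and translation, and it is a multiple of an on-site soliton.

*Proof.* Minimizers of both problems exist [6, 8]. If $u$ is one, so is $|u|$. The Euler–Lagrange equation makes $|u|$ strictly positive, so $u$ has constant phase. Its frequency is positive, since a positive $\ell^2$ sequence cannot be concave. So $u$ decays exponentially.

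In the spirit of [13], define $w$ by $\hat w=|\hat u|$. This preserves the mass and the Dirichlet sum, and $\|w\|_4\ge\|u\|_4$. So equality holds, and $w$ is an even, positive minimizer with its maximum at $0$.

Rearrange $(w_n)_{n\ge0}$ in decreasing order and extend evenly. This preserves all $\ell^p$ norms. It does not increase the Dirichlet sum, because $w$ crosses each gap between consecutive values. The result is an even minimizer with the same Euler–Lagrange equation and the same value at $0$, so it equals $w$. Hence $w$ is a multiple of an on-site soliton.

The equality $\|w\|_4=\|u\|_4$ forces the argument of $\hat u(k)\hat u(l)$ to depend only on $k+l$. So $\hat u=e^{i(\theta+ck)}\hat w$ near $0$, and everywhere by analyticity. Periodicity gives $c\in\mathbb Z$. In the second problem, the mass determines $\omega$ because $P'>0$. ∎

## 5. Proof of Theorem 2

The auxiliary notation of §§2–4 is now released, except for $v=\partial_\omega q$. Constants $c,C>0$ depend only on $\omega$, and $N_0$ is taken large. Put
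$$q^i=q(\cdot-n_i),\qquad v^i=v(\cdot-n_i),\qquad w_i=r^{-N_i},\qquad l_i=\lfloor(n_i+n_{i+1})/2\rfloor.$$
Let $I_i=(l_{i-1},l_i]\cap\mathbb Z$, with $l_0=-\infty$ and $l_m=\infty$.

### Step 1. Existence and decay

We use IMS localization. Choose cutoffs $\chi_i$ with $\sum\chi_i^2=1$ and $\sum_i(\chi_i(n+1)-\chi_i(n))^2\le CN^{-2}$, such that $\chi_i$ vanishes within distance $N/3$ of each $n_j$, $j\ne i$. Then
$$\sum_i\|\chi_iL_\pm(U)f-L_\pm(q^i)\chi_if\|^2\le CN^{-2}\|f\|^2.$$
By Theorem 1, $L_+(q)$ is invertible. Each of $L_\pm(q)$ is at least $c$ on the orthogonal complement of its lowest eigenvector. For $L_-$ this holds because $L_-(q)q=0$ and $q>0$. Applying these facts to each $\chi_if$ gives:

> **(L)** $\|L_+(U)^{-1}\|\le C$, and each of $L_\pm(U)$ is at least $c$ on a closed subspace of codimension at most $m$.

Conjugation by $e^{\theta n}$ changes $L_+(U)$ by $O(\theta)$ in norm. So the kernel of $L_+(U)^{-1}$ is bounded by $Ce^{-c|n-n'|}$ (the Combes–Thomas argument). Thus the inverse is uniformly bounded in the supremum norm on sequences tending to $0$.

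On $I_i$ we have
$$\sum_jq^j\le Cr^{-|n-n_i|},\qquad \sum_{j\ne i}q^j\le Cr^{-N+|n-n_i|}.$$
Hence $\|HU-U^3\|_\infty\le Cr^{-N}$. The contraction principle gives a unique solution $u$ that tends to $0$ and lies in a small fixed ball about $U$. It satisfies $\|u-U\|_\infty\le Cr^{-N}$, so (L) also holds for $u$. From now on $L_\pm=L_\pm(u)$.

The sequence $h=\sum_ir^{-|n-n_i|/2}$ satisfies $Hh\ge c_1h$ for some fixed $c_1\in(0,\omega)$. Beyond a fixed distance from the centres, $u^2\le c_1$. The maximum principle for $H-u^2$ then gives $|u|\le Ch$. Inserting this in $u=G*u^3$, we obtain on $I_i$
$$|u|\le Cr^{-|n-n_i|},\qquad |u-s_iq^i|\le Cr^{-N+|n-n_i|}.\tag{18}$$
This proves (a). It also gives, on all of $\mathbb Z$,
$$|1_{I_i}u^3-s_i(q^i)^3|\le Cr^{-|n-n_i|}\min\big(r^{-N},r^{-2|n-n_i|}\big).\tag{19}$$

### Step 2. An approximate eigenspace

Put $K=-L_+^{-1}$. For $\alpha\in\mathbb R^m$ define
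$$\psi_\alpha=\sum_i\alpha_iH^{-1}(1_{I_i}u^3),\qquad Q_\alpha=\sum_i\alpha_is_iq^i,\qquad V_\alpha=\sum_i\alpha_is_iv^i.$$
By (19) and Young's inequality, $\|\psi_\alpha-Q_\alpha\|\le C\epsilon|\alpha|$. Next,
$$L_+V_\alpha+Q_\alpha=-3\sum_i\alpha_is_i\big(u^2-(q^i)^2\big)v^i.$$
By (10) and (18), the $\ell^2(I_j)$ norm of $(u^2-(q^i)^2)v^i$ is at most $Cr^{-N}$ if $j=i$, and at most $C|n_i-n_j|r^{-|n_i-n_j|}$ otherwise. Schur's test gives $\|K\psi_\alpha-V_\alpha\|\le C\epsilon|\alpha|$.

Finally, $\langle v^i,q^i\rangle=M$. For $i\ne j$, both $|\langle v^i,q^j\rangle|$ and $\langle q^i,q^j\rangle$ are at most $C|n_i-n_j|^2r^{-|n_i-n_j|}$. Hence
$$c|\alpha|\le\|\psi_\alpha\|\le C|\alpha|,\qquad \langle K\psi_\alpha,\psi_\alpha\rangle=(M+O(\epsilon))|\alpha|^2.\tag{20}$$

### Step 3. Each gap is estimated at its own scale

Put $\xi_i=\alpha_i-\alpha_{i+1}$ and $\mathsf B(\alpha)=\sum w_i\xi_i^2$. We claim
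$$\|L_-\psi_\alpha\|^2\le C\epsilon\,\mathsf B(\alpha),\qquad \langle L_-\psi_\alpha,\psi_\alpha\rangle=\mu q_\infty^2\sum_is_is_{i+1}w_i\xi_i^2+O(\epsilon)\,\mathsf B(\alpha).\tag{21}$$

For $i<m$ let $\Psi_i=H^{-1}(1_{n\le l_i}u^3)$ and $\zeta_i=1_{n\le l_i}u-\Psi_i$. Then
$$\psi_\alpha=\alpha_mu+\sum_i\xi_i\Psi_i,\qquad L_-u=0,\qquad L_-\Psi_i=u^2\zeta_i.$$
The formula for $G$ gives exactly
$$\zeta_i(n)=\theta_i^+r^{n-n_{i+1}}\quad(n\le l_i),\qquad \zeta_i(n)=-\theta_i^-r^{n_i-n}\quad(n>l_i),$$
where
$$\theta_i^-=\mu^{-1}\sum_{n\le l_i}r^{n-n_i}u_n^3,\qquad \theta_i^+=\mu^{-1}\sum_{n>l_i}r^{n_{i+1}-n}u_n^3.$$
By (7), (18) and (19), $\theta_i^-=s_iq_\infty+O(\epsilon)$ and $\theta_i^+=s_{i+1}q_\infty+O(\epsilon)$. For $i\le j$,
$$\langle L_-\Psi_j,\Psi_i\rangle=\langle u^2\zeta_j,\,1_{n\le l_i}u-\zeta_i\rangle=\mu\theta_i^-\theta_j^+\,w_i\cdots w_j-\langle u\zeta_i,u\zeta_j\rangle.\tag{22}$$

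For $j\le i$, (18) gives $\|u\zeta_i\|_{\ell^2(I_j)}\le C\sqrt{N_j}\,w_j\cdots w_i$. A symmetric bound holds for $j>i$. Since $N_jw_j\le\epsilon$, we get for all $i,j$
$$\|u\zeta_i\|_{\ell^2(I_j)}\le C\,2^{-|i-j|}\sqrt{\epsilon w_i}.$$
Schur's test now gives $\|\sum\xi_iu\zeta_i\|^2\le C\epsilon\,\mathsf B(\alpha)$. This proves the first part of (21), and it controls the last term of (22). For $i<j$ we have $w_i\cdots w_j\le\sqrt{w_iw_j}\,r^{-N(j-i)}$, so the remaining off-diagonal terms contribute $O(\epsilon)\mathsf B(\alpha)$. This proves (21).

### Step 4. The exact invariant subspace

Put $T=-L_+L_-$, so that $KT=L_-$ is symmetric. We use the indefinite form of $K$, as in Krein's index theory. By (L), this form has at most $m$ positive directions.

Suppose $X$ is an $m$-dimensional subspace on which
$$\langle Kf,f\rangle\ge c\|f\|^2,\qquad \|L_-f\|\le C\epsilon\|f\|.\tag{23}$$
Let $X'$ be its $K$-orthogonal complement. Then $\ell^2=X\oplus X'$, with uniformly bounded projections. We claim
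$$-K\ge c\quad\text{and}\quad L_-\ge c\quad\text{on }X'.\tag{24}$$

First, $K\le0$ on $X'$, since $X$ exhausts the positive directions. Let $\Pi'$ be the projection onto $X'$. For $f\in X'$, the Cauchy–Schwarz inequality for $-K$ gives
$$\|f\|^2=\langle Kf,\Pi'K^{-1}f\rangle\le C|\langle Kf,f\rangle|^{1/2}\|f\|.$$
Second, let $Y$ be the subspace in (L) on which $L_-\ge c$. By (23), $X\cap Y=0$, so $\ell^2=X\oplus Y$. If $f=f_X+f_Y\in X'$, then $\langle Kf_X,f_X\rangle=-\langle Kf_X,f_Y\rangle$, so $\|f_X\|\le C\|f_Y\|$. Hence $\langle L_-f,f\rangle\ge(c-C\epsilon)\|f_Y\|^2$, and (24) follows.

By (20), (21) and $M>0$, the space $E=\{\psi_\alpha\}$ satisfies (23). Write $T$ in blocks $T_{ij}$ relative to $E\oplus E'$. For $\psi\in E$,
$$\|T_{11}\psi\|+\|T_{21}\psi\|\le C\|L_-\psi\|\le C\epsilon\|\psi\|.$$
By (24), $T_{22}$ is self-adjoint and uniformly negative for the inner product $-\langle K\cdot,\cdot\rangle$ on $E'$. So $\|T_{22}^{-1}\|\le C$. The Riccati equation
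$$\Theta=T_{22}^{-1}(\Theta T_{11}+\Theta T_{12}\Theta-T_{21})$$
therefore has a solution $\Theta:E\to E'$ with $\|\Theta\|\le C\epsilon$, by contraction. Applying the equation to $\psi$ and absorbing the quadratic term gives the sharper bound
$$\|\Theta\psi\|\le C\|L_-\psi\|.\tag{25}$$

The graph $X=\{\psi+\Theta\psi:\psi\in E\}$ is $T$-invariant and satisfies (23). Since $KT$ is symmetric, $X'$ is also invariant. By (24), $T|_{X'}$ is self-adjoint for $-K$, with spectrum in $(-\infty,-c]$.

The restriction $T|_X$ is self-adjoint for $K$. By (20), (21) and (25), its Rayleigh quotient at $f=\psi_\alpha+\Theta\psi_\alpha$ satisfies
$$\frac{\mathsf A_{-C\epsilon}(\alpha)}{|\alpha|^2}\le\frac{\langle L_-f,f\rangle}{\langle Kf,f\rangle}\le\frac{\mathsf A_{C\epsilon}(\alpha)}{|\alpha|^2}.$$
The min–max principle gives $\nu_j(-C\epsilon)\le\tau_j\le\nu_j(C\epsilon)$ for the eigenvalues $\tau_j$ of $T|_X$. In particular $\tau_j=O(\epsilon)$.

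### Step 5. Conclusion

For $|t|<1$, Sylvester's law shows that $\mathsf A_t$ has one zero eigenvalue and $\#\{i:s_i=s_{i+1}\}$ positive eigenvalues. The rest are negative. The same is therefore true of the $\tau_j$.

Now $\mathcal L^2=\operatorname{diag}(T^*,T)$ with $T^*=KTK^{-1}$, and $\mathcal L$ is conjugate to $-\mathcal L$. So $\sigma(\mathcal L)=\{\lambda:\lambda^2\in\sigma(T)\}$, with the multiplicities stated in (b). Taking $\delta$ small and then $N_0$ large proves (b) and the two-sided bound in (c).

For the relative bound, let $|t|\le\frac12$ and $\gamma=\mu q_\infty^2/M$. The matrix of $\mathsf A_t$ is an irreducible Jacobi matrix, so its eigenvalues are simple and smooth in $t$. Let $\alpha$ be a unit eigenvector for $\nu_j(t)$. Summing the first $i$ eigenvalue equations gives
$$\gamma(s_is_{i+1}+t)w_i\xi_i=\nu_j(t)\sum_{l\le i}\alpha_l.$$
Therefore
$$0\le\frac{d\nu_j}{dt}=\gamma\sum_iw_i\xi_i^2\le2|\nu_j|\sum_i|\xi_i|\,\Big|\sum_{l\le i}\alpha_l\Big|\le4m|\nu_j|.$$
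Integrating over $|t|\le C\epsilon$ gives $|\log(\tau_j/\nu_j(0))|\le Cm\epsilon$ for each nonzero $\tau_j$. If $s_is_{i+1}$ does not depend on $i$, then $\mathsf A_t=(1\pm t)\mathsf A_0$, and the factor $m$ is not needed. ∎
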